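\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{\large\bf A quadratic differential equation and\\
reflectionless potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
In this paper, a short proof is given of two theorems of S.~Taniguchi
\cite{T}. The first identifies the reflectionless potentials with a
family of Gaussian measures on path space. The second carries the
correspondence over to generalized reflectionless potentials and shows
that it respects convergence. Both are derived from the equation
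$D'=-c\otimes c$, $c'=Dc$ for a self-adjoint operator $D$ and a vector
$c$, which conserves $D^2+c\otimes c$. The proof is self-contained, and
uses neither scattering theory, inverse spectral theory, nor the
Brownian sheet.
\end{abstract}

\section{Introduction}
\label{sec:1}

Denote by $\mathcal{W}$ the space of continuous paths $[0,\infty)\to\R$
starting at $0$, with the topology of locally uniform convergence, and
by $\{X(x)\}_{x\ge0}$ its coordinate process. We write $\Sigma$ for the
set of compactly supported finite measures on $\R$, and $\Sigma_0$ for
the set of nonzero measures in $\Sigma$ with finite support. To
$\sigma\in\Sigma$ is attached the law $P^\sigma$ on $\mathcal{W}$ of the
centered Gaussian process with covariance
\begin{equation}\label{eq.R}
 R_\sigma(x,y)
 =\int_{\R}\frac{e^{\zeta(x+y)}-e^{\zeta|x-y|}}{2\zeta}\,\sigma(d\zeta)
 =\frac12\int_{|x-y|}^{x+y}\int_{\R}e^{\zeta t}\,\sigma(d\zeta)\,dt.
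\end{equation}
Put $\mathcal{G}=\{P^\sigma\,|\,\sigma\in\Sigma\}$,
$\mathcal{G}_0=\{P^\sigma\,|\,\sigma\in\Sigma_0\}$, and, for $x\ge0$,
$$
 \Phi_\sigma(x)=\int_{\mathcal{W}}
   \exp\biggl(-\frac12\int_0^xX(y)^2dy\biggr)dP^\sigma,
 \qquad
 \psi(P^\sigma)=4(\log\Phi_\sigma)''.
$$

Following an idea of S.~Kotani, N.~Ikeda and S.~Taniguchi \cite{IT}
proved that, for $\sigma\in\Sigma_0$, the function $\psi(P^\sigma)$
extends to an element of the space $\Xi_0$ of reflectionless potentials.
Taniguchi \cite[Theorem~1]{T} then showed that
$\psi:\mathcal{G}_0\to\Xi_0$ is a bijection, under which reflecting
$\sigma$ corresponds to reflecting the potential. His argument combines
the formula of \cite{IT} with the analysis of Jost solutions by
D.~Lundina \cite{L} and V.~Marchenko \cite{M}. Our first aim is to prove
this theorem, together with the representation of \cite{IT}, by a direct
computation. See Theorem~\ref{thm.bij}.

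The larger space $\Xi$ of generalized reflectionless potentials appears
in the work of Marchenko \cite{M} and Kotani \cite{Ko} on the KdV
equation. In \cite[Theorem~3]{T} it is shown that $\psi$ maps
$\mathcal{G}$ onto $\Xi$, and that $\psi(P^{\sigma_n})$ converges along
two kinds of sequences $\{\sigma_n\}$. That proof rests on moment
estimates for Wiener integrals of the Brownian sheet, and on the spectral
bounds and the compactness theorem of \cite{M}. Our second aim is to
obtain this result without those tools. The same argument covers all
vaguely convergent sequences with uniformly bounded supports, and
derivatives of every order. See Theorem~\ref{thm.gen}.

Parts of the subject have been revisited since. I.~Hur, M.~McBride and
C.~Remling \cite{HMR} gave a direct approach to Marchenko's
parametrization of potentials by measures. They define the class of
potentials through Weyl functions rather than through limits from
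$\Xi_0$, and use the Gelfand--Levitan theory. On the probabilistic side,
Taniguchi \cite[Sect.~4.5]{T2} derived the representation of
reflectionless potentials from general change of variables formulas on
the Wiener space.

Our key ingredient is the equation
\begin{equation}\label{eq.flow}
 D'=-c\otimes c,\qquad c'=Dc,
\end{equation}
started from a pair whose spectral measure is $\sigma$. The potential is
$-2|c|^2$. It is defined on the whole line from the outset, and its
Taylor coefficients show that it determines $\sigma$ and depends
continuously on $\sigma$. One matrix inversion identifies it with a
reflectionless potential, and one application of It\^o's formula
identifies it with $\psi(P^\sigma)$.

Several of the devices below have antecedents. The moment equations
(\ref{eq.mom}) and bounds of the type (\ref{eq.der}) belong to
Marchenko's theory \cite{M,HMR}; here they are immediate from
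(\ref{eq.flow}). Solutions of (\ref{eq.flow}) satisfy a Riccati equation
$D'=D^2-K^2$, and an operator Riccati equation of this kind was used by
Ya.~Mykytyuk and N.~Sushchyk \cite{MS} to generate reflectionless
potentials. Passing between Riccati and Lyapunov equations by inversion
is standard in the state space method (cf.\ \cite{GKS}), and a Gram
matrix form of the soliton formula like (\ref{eq.Y}) is used in
\cite{HMM}. Evaluating quadratic Wiener functionals by ordinary
differential equations goes back to R.~Cameron and W.~Martin \cite{CM},
and underlies \cite{IT,T2}. The passage to the limit by tightness is as
in \cite{T}. Our contribution is to let (\ref{eq.flow}) carry the whole
argument. None of the results just mentioned is used in the proofs.

The paper is arranged as follows. Sect.~\ref{sec:2} studies the equation
(\ref{eq.flow}). Reflectionless potentials are defined, and the first
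theorem is proved, in Sect.~\ref{sec:3}. Generalized reflectionless
potentials are treated in Sect.~\ref{sec:4}.

\section{A quadratic differential equation}
\label{sec:2}

\subsection{The potential attached to a measure}

By a \emph{pair} $(D_0,c_0)$ we mean a bounded self-adjoint operator
$D_0$ on a real Hilbert space $H$, together with a vector $c_0\in H$. Its
\emph{spectral measure} is the unique $\sigma\in\Sigma$ whose moments are
$\mu_k=\langle c_0,D_0^kc_0\rangle$, $k\ge0$. Writing $c\otimes c$ for
the operator $h\mapsto\langle c,h\rangle c$, we set
$$
 K=(D_0^2+c_0\otimes c_0)^{1/2},\qquad \kappa=\|K\|.
$$

Every $\sigma\in\Sigma$ is the spectral measure of its \emph{standard
pair}, for which $H=L^2(\sigma)$, $D_0$ is multiplication by $\zeta$, and
$c_0=1$. Let $\kappa_\sigma$ be the value of $\kappa$ for this pair.
Here $|c_0|^2=\sigma(\R)$, and $\|D_0\|$ is the least $M(\sigma)\ge0$
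with $\supp\sigma\subset[-M(\sigma),M(\sigma)]$. Therefore
\begin{equation}\label{eq.kappa}
 \max\{M(\sigma)^2,\sigma(\R)\}\le\kappa_\sigma^2
 \le M(\sigma)^2+\sigma(\R).
\end{equation}
If $\sigma=\sum_{j=1}^na_j^2\delta_{p_j}\in\Sigma_0$, with $a_j>0$ and
distinct $p_j$, we identify the standard pair with
$D_0=\diag(p_1,\dots,p_n)$ and $c_0=(a_j)$ on $\R^n$. The vectors
$D_0^kc_0$ span $\R^n$, and so

\smallskip\noindent
(C)\quad no nonzero $D_0$-invariant subspace is orthogonal to $c_0$.

\begin{lem}\label{lem.flow}
For every pair $(D_0,c_0)$, the equation (\ref{eq.flow}) has a unique
solution $(D(x),c(x))_{x\in\R}$ with this value at $x=0$, and
\begin{equation}\label{eq.cons}
 D(x)^2+c(x)\otimes c(x)=K^2,\qquad
 \|D(x)\|\le\kappa,\qquad |c(x)|\le\kappa.
\end{equation}
The function $v=-2|c|^2$ satisfies, for $j\ge0$,
\begin{align}
 &|v^{(j)}(x)|\le2(j+1)!\,\kappa^{j+2},\qquad x\in\R,
 \label{eq.der}\\
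 &v^{(j)}(0)=-2^{j+1}\mu_j+Q_j(\mu_0,\dots,\mu_{j-1}),
 \label{eq.taylor}
\end{align}
where $Q_0=0$ and $Q_j$ is a polynomial depending only on $j$.
\end{lem}

\begin{proof}
The right side of (\ref{eq.flow}) is Lipschitz on bounded subsets of the
Banach space of pairs, so there is a unique local solution, and it is
smooth. Along it,
$$
 (c\otimes c)'=D(c\otimes c)+(c\otimes c)D=-(D^2)'.
$$
This gives the identity in (\ref{eq.cons}). The bounds follow, since
$D^2$ and $c\otimes c$ are nonnegative, and they make the solution
global.

Suppose that $\|D^{(i)}\|$ and $|c^{(i)}|$ are at most $i!\,\kappa^{i+1}$
for $i\le j$, as is the case for $j=0$. By the Leibniz rule, the $j$th
derivatives of $c\otimes c$, $Dc$ and $|c|^2$ have norm at most
$$
 \sum_{i=0}^j\binom ji\,i!\,(j-i)!\,\kappa^{j+2}=(j+1)!\,\kappa^{j+2}.
$$
By (\ref{eq.flow}), the supposition then holds for $j+1$, and we obtain
(\ref{eq.der}) by induction.

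Finally, put $\mu_k(x)=\langle c(x),D(x)^kc(x)\rangle$. Differentiating
each factor, we have
\begin{equation}\label{eq.mom}
 \mu_k'=2\mu_{k+1}-\sum_{i=0}^{k-1}\mu_i\mu_{k-1-i}.
\end{equation}
Since $v=-2\mu_0$, (\ref{eq.taylor}) follows by induction on $j$.
\end{proof}

By (\ref{eq.der}) and Taylor's theorem, $v$ is real analytic on $\R$.
Hence, by (\ref{eq.taylor}), \emph{$v$ depends only on the spectral
measure $\sigma$ of the initial pair}. We denote it by $v_\sigma$.

Define $\tilde\sigma(E)=\sigma(-E)$ for Borel sets $E\subset\R$. We write
$\sigma_n\to\sigma$ if the supports of the $\sigma_n$ lie in one bounded
interval and $\sigma_n$ tends to $\sigma$ vaguely. In this case
$\int f\,d\sigma_n\to\int f\,d\sigma$ for every continuous $f$. In
particular all moments converge, and $\sup_n\kappa_{\sigma_n}<\infty$ by
(\ref{eq.kappa}).

\begin{prop}\label{prop.v}
(i) The mapping $\Sigma\ni\sigma\mapsto v_\sigma$ is injective.
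\\
(ii) $v_{\tilde\sigma}(x)=v_\sigma(-x)$ for $x\in\R$.
\\
(iii) If $\sigma_n\to\sigma$, then $v_{\sigma_n}^{(j)}$ tends to
$v_\sigma^{(j)}$ locally uniformly on $\R$ for every $j\ge0$.
\end{prop}

\begin{proof}
(i) By (\ref{eq.taylor}), $v_\sigma$ determines $\mu_0,\mu_1,\dots$ one
after another, and these determine the compactly supported measure
$\sigma$.

(ii) Together with $(D(x),c(x))$, the function $(-D(-x),c(-x))$ solves
(\ref{eq.flow}). Its initial pair has spectral measure $\tilde\sigma$.

(iii) By (\ref{eq.der}) and the Arzel\`a--Ascoli theorem, every
subsequence of $\{v_{\sigma_n}\}$ has a further subsequence converging
locally uniformly with all derivatives. The limit obeys (\ref{eq.der})
with $\kappa=\sup_n\kappa_{\sigma_n}$, so it is real analytic. By
(\ref{eq.taylor}) it has the same Taylor series at $0$ as $v_\sigma$, and
hence equals $v_\sigma$.
\end{proof}

\subsection{The bottom of the spectrum}

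For a bounded function $u:\R\to\R$, let $L_u$ be the self-adjoint
operator $-(d/dx)^2+u$ in $L^2(\R)$. Its domain is $H^2(\R)$, and
$C_0^\infty(\R)$ is a core.

\begin{prop}\label{prop.spec}
For $\sigma\in\Sigma$, it holds that
$\Spec(L_{v_\sigma})\subset[-\kappa_\sigma^2,\infty)$. If
$\sigma\in\Sigma_0$, then $-\kappa_\sigma^2$ is an eigenvalue of
$L_{v_\sigma}$.
\end{prop}

\begin{proof}
Start (\ref{eq.flow}) from the standard pair, and write $v=v_\sigma$,
$\kappa=\kappa_\sigma$. For $z>\kappa$, the function
$g=\langle c,(z-D)^{-1}c\rangle$ is smooth on $\R$ by (\ref{eq.cons}),
and
$$
 g'=2\langle c,D(z-D)^{-1}c\rangle-g^2=2zg+v-g^2.
$$
Thus $f=g-z$ satisfies $f'+f^2=v+z^2$. For real
$\varphi\in C_0^\infty(\R)$, integration by parts gives
$$
 \int_{\R}\{(\varphi')^2+(v+z^2)\varphi^2\}\,dx
 =\int_{\R}(\varphi'-f\varphi)^2dx\ge0.
$$
Letting $z\downarrow\kappa$, we obtain the first assertion.

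Let $\sigma\in\Sigma_0$. Take a unit vector $h$ with $K^2h=\kappa^2h$,
and put $\varphi=\langle h,c\rangle$. By (\ref{eq.flow}) and
(\ref{eq.cons}),
$$
 c''=D^2c-|c|^2c=(K^2+v)c,
$$
so that $-\varphi''+v\varphi=-\kappa^2\varphi$. Since
$\varphi^2=-\langle h,Dh\rangle'$, we have
$\int_{\R}\varphi^2dx\le2\kappa$, and hence $\varphi\in H^2(\R)$. If
$\varphi(0)=\varphi'(0)=0$, then $h$ and $D_0h$ are orthogonal to $c_0$,
and $D_0^2h=K^2h=\kappa^2h$. Their span then contradicts (C). Therefore
$\varphi\ne0$.
\end{proof}

\section{Reflectionless potentials}
\label{sec:3}

Scattering data are finite sequences
$\mathbf{s}=\{\eta_j,m_j\}_{1\le j\le n}$, $n\ge1$, with
$0<\eta_1<\dots<\eta_n$ and $m_j>0$. The space $\Xi_0$ of reflectionless
potentials consists of the functions (\cite{KM})
$$
 u_{\mathbf{s}}=-2\bigl(\log\det(I+G_{\mathbf{s}})\bigr)'',\qquad
 G_{\mathbf{s}}(x)_{ij}
 =\frac{\sqrt{m_im_j}}{\eta_i+\eta_j}\,e^{-(\eta_i+\eta_j)x},
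 \quad x\in\R.
$$
Our first goal is the following theorem, due to Ikeda and Taniguchi
\cite{IT} and Taniguchi \cite[Theorem~1]{T}.

\begin{thm}\label{thm.bij}
(i) For $\sigma\in\Sigma_0$, $\psi(P^\sigma)$ is the restriction to
$[0,\infty)$ of exactly one element of $\Xi_0$, which we denote by the
same symbol. The resulting mapping $\psi:\mathcal{G}_0\to\Xi_0$ is a
bijection.
\\
(ii) For $\sigma\in\Sigma_0$ and $x\in\R$, we have
$\psi(P^\sigma)(x)=\psi(P^{\tilde\sigma})(-x)$.
\end{thm}

The proof consists of two lemmas. They compare $v_\sigma$ with
$u_{\mathbf{s}}$ and with $\psi(P^\sigma)$, respectively.

\begin{lem}\label{lem.soliton}
$\Xi_0=\{v_\sigma\,|\,\sigma\in\Sigma_0\}$.
\end{lem}

\begin{proof}
Given $\mathbf{s}$, let $\Lambda=\diag(\eta_1,\dots,\eta_n)$ and
$b_j(x)=\sqrt{m_j/(2\eta_j)}\,e^{-\eta_jx}$, and put
\begin{equation}\label{eq.Y}
 Y(x)=\biggl(\frac{\delta_{ij}+b_i(x)b_j(x)}{\eta_i+\eta_j}\biggr)_{i,j}
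 =(2\Lambda)^{-1}+\int_x^\infty b(t)\otimes b(t)\,dt.
\end{equation}
This matrix is positive definite, and
$$
 (2\Lambda)^{1/2}Y(2\Lambda)^{1/2}=I+G_{\mathbf{s}},\qquad
 Y'=-b\otimes b=I-\Lambda Y-Y\Lambda.
$$
Define
$$
 D=\Lambda-Y^{-1},\qquad c=Y^{-1}b.
$$
Then $D'=Y^{-1}Y'Y^{-1}=-c\otimes c$. Differentiating $Yc=b$, we get
$$
 Yc'=-\Lambda Yc-Y'c=(Y\Lambda-I)c=YDc.
$$
Thus $(D,c)$ solves (\ref{eq.flow}). Moreover,
$$
 (\log\det Y)'=\tr(Y^{-1}Y')=\tr Y^{-1}-2\tr\Lambda=-\tr(\Lambda+D),
$$
and hence $u_{\mathbf{s}}=2\tr D'=-2|c|^2=v_\sigma$, where $\sigma$ is
the spectral measure of $(D(0),c(0))$. It belongs to $\Sigma_0$, because
the dimension is finite and $c(0)\ne0$.

Conversely, let $(D_0,c_0)$ be the standard pair of $\sigma\in\Sigma_0$,
and put $A=K-D_0$. Then
\begin{equation}\label{eq.A}
 c_0\otimes c_0=K^2-D_0^2=KA+AD_0=KA+AK-A^2.
\end{equation}
If $Ah=0$, then
$\langle c_0,h\rangle^2=\langle h,(KA+AD_0)h\rangle=0$, and applying
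(\ref{eq.A}) to $h$ gives $AD_0h=0$. By (C), $\ker A=\{0\}$. Set
$Y_0=A^{-1}$ and $b_0=Y_0c_0$. Multiplying (\ref{eq.A}) by $Y_0$ on both
sides, we have
\begin{equation}\label{eq.lyap}
 KY_0+Y_0K=I+b_0\otimes b_0.
\end{equation}
Choose an orthonormal basis in which $K=\diag(\eta_1,\dots,\eta_n)$ with
$0\le\eta_1\le\dots\le\eta_n$, and in which the coordinates $\beta_j$ of
$b_0$ are nonnegative. Then (\ref{eq.lyap}) reads
\begin{equation}\label{eq.entries}
 (\eta_i+\eta_j)(Y_0)_{ij}=\delta_{ij}+\beta_i\beta_j,
\end{equation}
and the case $i=j$ shows that $\eta_j>0$.

No eigenvector of $K$ is orthogonal to $b_0$. Indeed, suppose that
$Kh=\eta h$ and $\langle b_0,h\rangle=0$. By (\ref{eq.lyap}),
$(K+\eta)Y_0h=h$, so $Y_0h=h/(2\eta)$ and $Ah=2\eta h$. Hence
$D_0h=-\eta h$ and $\langle c_0,h\rangle=\langle b_0,Ah\rangle=0$, and
(C) forces $h=0$.

Consequently the $\eta_j$ are distinct and the $\beta_j$ are positive, so
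that $\mathbf{s}=\{\eta_j,2\eta_j\beta_j^2\}$ are scattering data. For
these data, $\Lambda=K$, $b(0)=b_0$, and $Y(0)=Y_0$ by
(\ref{eq.entries}). The solution constructed in the first part therefore
starts from $(K-A,Ab_0)=(D_0,c_0)$, and $u_{\mathbf{s}}=v_\sigma$.
\end{proof}

\begin{lem}\label{lem.ito}
For $\sigma\in\Sigma_0$, it holds that
\begin{equation}\label{eq.main}
 \log\Phi_\sigma(x)=\frac14\int_0^x(x-t)\,v_\sigma(t)\,dt,\qquad x\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $(D,c)$ start from the standard pair on $\R^n$. With an
$n$-dimensional Brownian motion $B$, define $\xi$ by
$d\xi=D_0\xi\,dy+dB$, $\xi(0)=0$. Its components are the independent
processes $\int_0^ye^{p_j(y-z)}dB^j(z)$. Hence $\langle c_0,\xi\rangle$
has covariance $R_\sigma$, and its law is $P^\sigma$.

Fix $x$, and for $0\le y\le x$ put
$$
 U(y)=D(x-y)-D_0=-\int_0^{x-y}c(t)\otimes c(t)\,dt.
$$
Then $U\le0$ and $U(x)=0$. By (\ref{eq.cons}), $U'=K^2-(D_0+U)^2$, that
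is,
$$
 U'+UD_0+D_0U-c_0\otimes c_0=-U^2.
$$
It\^o's formula now shows that
$$
 Z(y)=\frac12\langle\xi(y),U(y)\xi(y)\rangle
   -\frac12\int_0^y\{\langle c_0,\xi(z)\rangle^2+\tr U(z)\}\,dz
$$
satisfies $dZ=\langle U\xi,dB\rangle-\frac12|U\xi|^2dy$. Thus $e^Z$ is a
local martingale on $[0,x]$, and it is bounded because $U\le0$. Therefore
$$
 1=\mathbf{E}\bigl[e^{Z(x)}\bigr]
  =\Phi_\sigma(x)\exp\biggl(-\frac12\int_0^x\tr U(y)\,dy\biggr).
$$
Since $\tr U(y)=\frac12\int_0^{x-y}v_\sigma(t)\,dt$, this is
(\ref{eq.main}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bij}]
By Lemma~\ref{lem.ito}, $\psi(P^\sigma)=v_\sigma$ on $[0,\infty)$. By
Lemma~\ref{lem.soliton}, $v_\sigma\in\Xi_0$ and every element of $\Xi_0$
is real analytic, so $v_\sigma$ is the only extension in $\Xi_0$. The
same lemma gives the surjectivity. The injectivity and the assertion (ii)
are Proposition~\ref{prop.v}\,(i) and (ii).
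\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem.soliton} also yields the scattering data of
$\psi(P^\sigma)$. The $\eta_j$ are the eigenvalues of $K$, and
$m_j=2\eta_j\langle h_j,(K-D_0)^{-1}c_0\rangle^2$, where $h_j$ is a
corresponding unit eigenvector. Unlike in \cite{T}, atoms with
$p_i=-p_j$ need no separate treatment.
\end{rem}

\section{Generalized reflectionless potentials}
\label{sec:4}

The space $\Xi$ consists of the locally uniform limits on $\R$ of those
sequences $\{u_n\}\subset\Xi_0$ for which
$\Spec(L_{u_n})\subset[-\lambda,\infty)$ with some $\lambda>0$
independent of $n$. Our second goal is

\begin{thm}\label{thm.gen}
(i) For $\sigma\in\Sigma$, $\Phi_\sigma$ is $C^\infty$ on $[0,\infty)$,
and $\psi(P^\sigma)$ has a unique real analytic extension to $\R$, which
we denote by the same symbol. It belongs to $\Xi$, and
$\psi(P^\sigma)(x)=\psi(P^{\tilde\sigma})(-x)$ for $x\in\R$.
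\\
(ii) Let $\sigma_n,\sigma\in\Sigma$. Assume that
$\supp\sigma_n\subset[-\beta,\beta]$ for all $n$, and that $\sigma_n$
tends to $\sigma$ vaguely. Then $\Phi_{\sigma_n}\to\Phi_\sigma$ on
$[0,\infty)$ and $\psi(P^{\sigma_n})\to\psi(P^\sigma)$ on $\R$, locally
uniformly together with all derivatives. Moreover, given $\varepsilon>0$,
we have for all large $n$ that
$$
 \Spec\bigl(L_{\psi(P^{\sigma_n})}\bigr)
 \subset[-\beta^2-\sigma(\R)-\varepsilon,\infty).
$$
(iii) The mapping $\psi:\mathcal{G}\to\Xi$ is a bijection.
\end{thm}

\begin{rem}
(a) The theorem contains all four parts of \cite[Theorem~3]{T}. Part (i)
there is included in (i) above, and part (iv) in (iii). Part (ii) there
is the case $\sigma_n\in\Sigma_0$ of (ii), combined with (i). Part (iii)
there is the case $\sigma_n(d\zeta)=g_n(\zeta)^2d\zeta+\nu(d\zeta)$,
$\nu\in\Sigma_0$, of (ii), with $\beta$ enlarged so that
$\supp\nu\subset[-\beta,\beta]$.

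\noindent
(b) Every $\sigma\in\Sigma$ admits $\sigma_n\in\Sigma_0$ with
$\sigma_n\to\sigma$. For instance, take the image of
$\sigma+n^{-1}\delta_0$ under $\zeta\mapsto\lfloor n\zeta\rfloor/n$.
\end{rem}

Only one more lemma is needed. We use Kolmogorov's criterion in the
following form (\cite[Theorems I.2.1 and XIII.1.8]{RY}). Consider
processes starting at $0$ such that, for every $T>0$, the fourth moment
of the increment between $x,y\in[0,T]$ is at most $C_T|x-y|^2$, with
$C_T$ common to all of them. Then they have continuous versions, whose
laws on $\mathcal{W}$ form a tight family.

\begin{lem}\label{lem.limit}
The identity (\ref{eq.main}) holds for every $\sigma\in\Sigma$.
\end{lem}

\begin{proof}
Take $\sigma_n\in\Sigma_0$ with $\sigma_n\to\sigma$ and supports in
$[-\beta,\beta]$. By (\ref{eq.R}), $R_{\sigma_n}\to R_\sigma$ pointwise,
and on $[0,T]^2$ each $R_{\sigma_n}$ is Lipschitz in either variable with
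constant $C=e^{2\beta T}\sup_n\sigma_n(\R)$. Hence $X(x)-X(y)$ has
variance at most $2C|x-y|$ under $P^{\sigma_n}$. Being centered Gaussian,
it has fourth moment at most $12C^2|x-y|^2$. So $\{P^{\sigma_n}\}$ is
tight, and every limit point is centered Gaussian with covariance
$R_\sigma$. Thus $P^\sigma$ exists and is the weak limit of
$P^{\sigma_n}$.

The integrand defining $\Phi_\sigma(x)$ is bounded and continuous on
$\mathcal{W}$, so $\Phi_{\sigma_n}(x)\to\Phi_\sigma(x)$. By
Proposition~\ref{prop.v}\,(iii), we may let $n\to\infty$ in
(\ref{eq.main}) for $\sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gen}]
(i) By Lemma~\ref{lem.limit}, $\Phi_\sigma$ is $C^\infty$, and $v_\sigma$
is the real analytic extension of $\psi(P^\sigma)$. The reflection
formula is Proposition~\ref{prop.v}\,(ii). Take $\sigma_n\in\Sigma_0$
with $\sigma_n\to\sigma$. The functions $v_{\sigma_n}$ lie in $\Xi_0$ by
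Lemma~\ref{lem.soliton}, and tend to $v_\sigma$ locally uniformly by
Proposition~\ref{prop.v}\,(iii). By Proposition~\ref{prop.spec}, the
spectra of the $L_{v_{\sigma_n}}$ are bounded below by
$-\sup_n\kappa_{\sigma_n}^2$. Hence $v_\sigma\in\Xi$.

(ii) The convergence follows from Proposition~\ref{prop.v}\,(iii) and
(\ref{eq.main}). The inclusion follows from Proposition~\ref{prop.spec},
since $\kappa_{\sigma_n}^2\le\beta^2+\sigma_n(\R)$ by (\ref{eq.kappa})
and $\sigma_n(\R)\to\sigma(\R)$.

(iii) The injectivity is Proposition~\ref{prop.v}\,(i). Let $u\in\Xi$,
and take $u_n$ and $\lambda$ as in the definition of $\Xi$. By
Lemma~\ref{lem.soliton}, $u_n=v_{\sigma_n}$ with $\sigma_n\in\Sigma_0$,
and by Proposition~\ref{prop.spec}, $\kappa_{\sigma_n}^2\le\lambda$. Then
(\ref{eq.kappa}) gives
$$
 \supp\sigma_n\subset[-\sqrt\lambda,\sqrt\lambda\,],\qquad
 \sigma_n(\R)\le\lambda.
$$
By Helly's selection theorem, $\sigma_n\to\sigma$ along a subsequence for
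some $\sigma\in\Sigma$. Proposition~\ref{prop.v}\,(iii) yields
$u=v_\sigma=\psi(P^\sigma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM}
R.~H. Cameron and W.~T. Martin, Evaluation of various Wiener integrals by
use of certain Sturm--Liouville differential equations, Bull. Amer. Math.
Soc. {\bf 51} (1945), 73--90.

\bibitem{GKS}
I.~Gohberg, M.~A. Kaashoek and A.~L. Sakhnovich, Sturm--Liouville systems
with rational Weyl functions: explicit formulas and applications,
Integral Equations Operator Theory {\bf 30} (1998), 338--377.

\bibitem{HMM}
R.~Hryniv, B.~Melnyk and Ya.~Mykytyuk, Inverse scattering for
reflectionless Schr\"odinger operators with integrable potentials and
generalized soliton solutions for the KdV equation, arXiv:2006.12782.

\bibitem{HMR}
I.~Hur, M.~McBride and C.~Remling, The Marchenko representation of
reflectionless Jacobi and Schr\"odinger operators, Trans. Amer. Math.
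Soc. {\bf 368} (2016); arXiv:1401.7704.

\bibitem{IT}
N.~Ikeda and S.~Taniguchi, Quadratic Wiener functionals, Kalman--Bucy
filters, and the KdV equation, Adv. Stud. Pure Math. {\bf 41} (2004),
167--187.

\bibitem{KM}
I.~Kay and H.~E. Moses, Reflectionless transmission through dielectrics
and scattering potentials, J. Appl. Phys. {\bf 27} (1956), 1503--1508.

\bibitem{Ko}
S.~Kotani, KdV flow on generalized reflectionless potentials, Zh. Mat.
Fiz. Anal. Geom. {\bf 4} (2008), 490--528.

\bibitem{L}
D.~S. Lundina, Compactness of the set of reflectionless potentials, Teor.
Funktsii Funktsional. Anal. i Prilozhen. {\bf 44} (1985).

\bibitem{M}
V.~A. Marchenko, The Cauchy problem for the KdV equation with
non-decreasing initial data, in: What is Integrability? (V.~E. Zakharov,
ed.), Springer, 1991, 273--318.

\bibitem{MS}
Ya.~V. Mykytyuk and N.~S. Sushchyk, An operator Riccati equation and
reflectionless Schr\"odinger operators, Mat. Stud. {\bf 61} (2024).

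\bibitem{RY}
D.~Revuz and M.~Yor, Continuous Martingales and Brownian Motion, 3rd ed.,
Springer, 1999.

\bibitem{T}
S.~Taniguchi, Brownian sheet and reflectionless potentials, Stochastic
Process. Appl. {\bf 116} (2006); arXiv:math/0507229.

\bibitem{T2}
S.~Taniguchi, Quadratic Wiener functionals: transformations and quadratic
forms, arXiv:2603.00929.

\end{thebibliography}

\end{document}
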